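\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Ol}{\mathcal O}
\newcommand{\Hc}{\mathcal H}
\newcommand{\f}{\varphi}
\newcommand{\proj}{\mathbb P}
\newcommand{\pu}{{\mathbb P^1}}
\DeclareMathOperator{\cone}{NE}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Fano varieties without birational contractions]{The lengths of the extremal rays of Fano varieties without birational contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Fano manifold whose elementary contractions are all of fiber type, and which is not a product. We prove that the lengths of its extremal rays add up to at most $\dim X+1$. We classify the varieties which attain this bound, for every dimension and Picard number: they are the multilinear complete intersections indexed by hypertrees.
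\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a {\sf Fano} variety, that is, a smooth complex projective variety with $-K_X$ ample, of dimension $n$ and Picard number $\rho$. The {\sf pseudoindex} $i_X$ is the smallest anticanonical degree of a rational curve on $X$. The {\sf length} $\ell(R)$ of an extremal ray $R$ of $\cone(X)$ is the smallest anticanonical degree of a rational curve with class in $R$.

The generalized Mukai conjecture, recently proved in \cite{OAI}, says that $\rho(i_X-1)\le n$, with equality only for $(\proj^{i_X-1})^\rho$. The varieties with $\rho(i_X-1)=n-1$ were predicted by K.~Fujita \cite{KF} and classified by Li \cite{Li}. All of them are products of varieties of Picard number at most two. One therefore expects a stronger inequality when $X$ is not a product, and one would like to know the varieties which are extremal for it.

We answer both questions for the varieties with the following property:
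\begin{center}
(F)\quad every elementary contraction of $X$ is of fiber type.
\end{center}
For them Wi\'sniewski \cite[Theorem 2.2]{W1} proved that $\sum_R(\ell(R)-1)\le n$, and Occhetta \cite{Oc} showed that equality characterizes products of projective spaces. Druel \cite{Dr} and Ou \cite{Ou} treated the cases $\rho\ge n-1$, and Kanemitsu \cite{Ka} studied the varieties of large Picard number whose contractions are smooth.

The extremal varieties turn out to have a combinatorial description. A {\sf hypertree} on a finite nonempty set $V$ is a collection $E$ of subsets of $V$, called edges, each with at least two elements, such that the incidence graph of vertices and edges is a tree. We write $\deg v$ for the number of edges containing $v$. Given integers $d_v\ge2$, a {\sf hypertree variety} with weights $d_v$ is a smooth complete intersection
$$X=\bigcap_{e\in E}D_e\ \subset\ \prod_{v\in V}\proj^{\,d_v-1+\deg v},\qquad D_e\in\Big|\sum_{v\in e}H_v\Big|,$$
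where $H_v$ is the hyperplane class of the factor $v$.

\begin{theorem}\label{main}
Let $X$ be a Fano variety of dimension $n$ with property {\rm(F)}. Write $X=X_1\times\dots\times X_s$, where each factor has positive dimension and is not a product. Then
$$\sum_R\ell(R)\le n+s,$$
the sum being taken over all the extremal rays of $X$. Equality holds if and only if every $X_j$ is a hypertree variety, and then the weights are the lengths of the rays. Every hypertree and every choice of weights $d_v\ge2$ occurs.
\end{theorem}

So, if $X$ is not a product, the bound of Wi\'sniewski improves by $\rho-1$. In terms of the pseudoindex we obtain the following.

\begin{corollary}\label{cor}
Let $X$ be a Fano variety with property {\rm(F)} and pseudoindex $i$.
\begin{itemize}
\item[(a)] If $X$ is not a product then $\rho\, i\le n+1$, with equality exactly for the hypertree varieties whose weights are all equal to $i$.
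\item[(b)] If $X$ has no factor $\proj^{i-1}$ then $\rho(i-\frac12)\le n$, with equality exactly when $i\ge2$ and $X$ is a product of copies of $\proj(T_{\proj^i})$.
\end{itemize}
\end{corollary}

For $\rho\le4$ the varieties in (a) are these.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c||l|l|}\hline
$\rho$ & $\dim X$ & edges & ambient space\\ \hline\hline
$1$ & $i-1$ & none & $\proj^{i-1}$\\ \hline
$2$ & $2i-1$ & $12$ & $\proj^i\times\proj^i$\\ \hline
$3$ & $3i-1$ & $123$ & $\proj^i\times\proj^i\times\proj^i$\\
 & & $12,\ 23$ & $\proj^i\times\proj^{i+1}\times\proj^i$\\ \hline
$4$ & $4i-1$ & $1234$ & $\proj^i\times\proj^i\times\proj^i\times\proj^i$\\
 & & $123,\ 34$ & $\proj^i\times\proj^i\times\proj^{i+1}\times\proj^i$\\
 & & $12,\ 23,\ 34$ & $\proj^i\times\proj^{i+1}\times\proj^{i+1}\times\proj^i$\\
 & & $12,\ 13,\ 14$ & $\proj^{i+2}\times\proj^i\times\proj^i\times\proj^i$\\ \hline
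\end{tabular}
\end{center}

\medskip
The first row is the theorem of Cho, Miyaoka and Shepherd-Barron \cite{CMSB}. The second is contained in \cite{Li}; see \cite{W2,OW} for earlier cases. The third row identifies all the varieties other than products which have the cone of type $(F,F,F)$ in the list of Chierici and Occhetta \cite{CO} for fivefolds of pseudoindex two. That list was the starting point of this work. We do not obtain a bound or a classification for varieties with birational contractions; see remark \ref{needed}.

Section two gathers the results we quote and the basic consequences of (F). Section three shows that hypertree varieties exist and attain the bound. In section four we attach to $X$ a graph whose connected components correspond to the factors of $X$. The inequality is proved in section five, and the case of equality is settled in section six. The proofs do not use \cite{OAI} or \cite{Li}.

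\section{Background material}

\subsection{Extremal contractions}

We use the Cone and Contraction Theorems freely. The target of a contraction of a Fano variety has rational singularities \cite[Corollary 7.4]{Ko1}. We also need the following results.

\begin{theorem}\label{scroll}
Let $\f:X\to Z$ be a surjective morphism with connected fibers from a smooth projective variety to a normal one. Let $M$ be a $\f$-ample line bundle such that the general polarized fiber is $(\proj^{d-1},\Ol(1))$, with $d\ge2$.
\begin{itemize}
\item[(a)] {\rm(\cite[Lemma 2.12]{TF})} If all the fibers have dimension $d-1$, then $\f$ is a projective bundle.
\item[(b)] {\rm(\cite[Theorem 4.1, Remark 4.12]{AW}, \cite[Proposition 2.5]{BW})} If $\f$ is an elementary contraction and all the fibers have dimension at most $d$, then $Z$ is smooth and $X\simeq\proj(\f_*M)$.
\end{itemize}
\end{theorem}

\begin{theorem}[Kobayashi--Ochiai; see {\cite[3.1.6]{BS}}]\label{KO}
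Let $Y$ be a projective Gorenstein variety with rational singularities. If $-K_Y=kH$, with $H$ ample and Cartier and $k>\dim Y$, then $(Y,H)\simeq(\proj^{k-1},\Ol(1))$.
\end{theorem}

\subsection{Families of rational curves}

Our reference is \cite{Ko}. A {\sf covering family} on a smooth projective variety $X$ is an irreducible component $\Hc$ of $\Hom(\pu,X)$ whose general member is nonconstant and free. Its {\sf degree} is the anticanonical degree of its members. A general member avoids any given closed subset of codimension at least two \cite[II.3.7]{Ko}.

\begin{definition}
A covering family is {\sf complete} if every stable map which is a limit of its members has irreducible domain.
\end{definition}

For instance, a covering family of degree $\ell(R)$ in an extremal ray $R$ is complete.

\begin{theorem}[{\cite[Theorem 0.2]{CMSB}, see also \cite{Ke}}]\label{cmsb}
If a smooth projective variety of dimension $m$ has a complete covering family of degree $m+1$, then it is $\proj^m$ and the family consists of lines.
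\end{theorem}

In the quoted sources the family is required to be unsplit at a general point. This follows from completeness. Indeed the members through a general point are free, and the only component containing a multiple cover of a free curve is not complete.

The next lemma is a form of bend and break.

\begin{lemma}\label{bb}
Let $\Hc$ be a complete covering family and $\pi:X\to X'$ a morphism of projective varieties which does not contract its members. Fix a subvariety $Y\subset X'$ and a point $y\in Y$. The maps $g=\pi\circ\nu$ with $\nu\in\Hc$, $g(\pu)\subset Y$ and $g(0)=y$ form a set of dimension at most $\dim Y+1$.
\end{lemma}

\begin{proof}
Suppose that an irreducible family of such maps has larger dimension. Choose $p,q\in\pu$ such that $g(0),g(p),g(q)$ are distinct for the general $g$. Fixing a general value of $g(p)$ leaves a family of dimension at least two. Either the points $g(q)$ fill up a variety of dimension at least two, or we can fix $g(q)$ and still have a family of positive dimension. So there is a curve of maps, with $g(0)$ and $g(p)$ fixed, such that either the images sweep out a surface or $g(q)$ is fixed too.

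Lift this curve to $\Hc$. By completeness, after a base change we obtain a $\pu$-bundle $S$ over a projective curve and a morphism $S\to Y$. In the first case the two contracted sections both have negative self-intersection, which is impossible on a ruled surface. In the second case the three contracted sections are disjoint, so they trivialize $S$. By the rigidity lemma all the maps of the family then coincide, a contradiction.
\end{proof}

\subsection{Varieties with property (F)}

From now on, except in section three, $X$ is a Fano variety with property (F). The facts in this subsection are essentially known, compare \cite{Ca,Dr}. The next proof follows the one given in \cite[Section 4]{CO} for $\rho=3,4$.

\begin{lemma}
The cone $\cone(X)$ has exactly $\rho$ extremal rays.
\end{lemma}

\begin{proof}
Every ray contains a covering family, so every effective divisor is nef. Take a set $A$ of rays which does not span $N_1(X)$, and a covering family in each of them. The quotient of $X$ by chains of these curves and of their limits is not a point \cite[IV.4.16, IV.3.13.3]{Ko}. A divisor on the quotient gives a nonzero nef divisor on $X$ which vanishes on $A$. Hence $A$ lies in a proper face.

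If there were more than $\rho$ rays, we could choose $\rho+1$ of them spanning $N_1(X)$. A linear relation among them equates positive combinations of two disjoint subsets $A$ and $A'$, and $|A'|\ge2$ by extremality. Delete two rays of $A'$. The other $\rho-1$ rays lie in a proper face. This face contains $A$, hence $A'$, hence all the $\rho+1$ rays, a contradiction.
\end{proof}

\subsection{Notation}

We index the rays $R_v$ by a set $V$. For $J\subset V$ we denote by
\begin{itemize}
\item[] $\f_J:X\to X_J$ the contraction of the face spanned by the $R_v$ with $v\in J$;
\item[] $F_J$ a general fiber of $\f_J$, and $f(J)$ its dimension;
\item[] $T_J$ the relative tangent bundle, on the open set where $\f_J$ is smooth.
\end{itemize}
We write $v$ for $\{v\}$. If $J$ and $J'$ are disjoint then $(\f_J,\f_{J'})$ is finite, so
\begin{equation}\label{super}
f(J\cup J')\ge f(J)+f(J').
\end{equation}

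\begin{lemma}\label{base}
The variety $X_J$ is locally factorial, and $\f_J$ is smooth outside a closed subset of codimension at least two. If $J\subset I$, then $Y=\f_J(F_I)$ is normal and its smooth locus is simply connected.
\end{lemma}

\begin{proof}
A prime divisor which does not dominate $X_J$ misses $F_J$, and $F_J$ contains curves in every $R_v$ with $v\in J$. So this divisor is the pull-back of an effective Cartier divisor. It follows that no divisor is mapped to codimension two or more, and that every prime divisor of $X_J$ is Cartier with reduced and irreducible pull-back. Generic smoothness then shows that $\f_J$ is smooth at the general point of every divisor.

The variety $Y$ is a general fiber of $X_J\to X_I$, so it is normal, and the preimage of its singular locus has codimension at least two in $F_I$. Now $F_I$ is Fano, hence simply connected, and $F_I\to Y$ has connected fibers. This gives the last assertion.
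\end{proof}

In particular $K_J:=K_X-\f_J^*K_{X_J}$ is a Cartier divisor, and it restricts to $K_{F_I/Y}$ on $F_I$.

\begin{lemma}\label{negative}
Let $a\notin J$ and let $\nu$ be a general member of a covering family in $R_a$. Then every summand of $\nu^*T_J$ has degree $\le0$. In particular $K_J\cdot R_a\ge0$.
\end{lemma}

\begin{proof}
The curve lies in the smooth locus of $\f_J$ and in a general fiber of $\f_a$, whose normal bundle is trivial. So a line bundle of positive degree inside $\nu^*T_X$ is contained in $\nu^*T_a$. But $T_a\cap T_J=0$ at a general point of $X$, since $(\f_a,\f_J)$ is finite.
\end{proof}

\section{Examples}

\begin{proposition}\label{examples}
For every hypertree and all weights $d_v\ge2$ there exist hypertree varieties. Each of them is a Fano variety of dimension $\sum d_v-1$ with property {\rm(F)} and is not a product. Its rays correspond to the vertices and have lengths $d_v$.
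\end{proposition}

\begin{proof}
Since the incidence graph is a tree, $\sum\deg v=|V|+|E|-1$. So the expected dimension is $n=\sum d_v-1$, and adjunction gives $-K_X=\sum d_vH_v$.

We show by induction on $|V|$ that general equations define a smooth connected variety with $\pic(X)=\bigoplus\mathbb ZH_v$. This is clear if $|V|=1$. Otherwise there is a vertex $a$ lying on a single edge $e$. Deleting $a$ and $e$ leaves $|e|-1$ hypertrees. The equations other than that of $D_e$ define $Z\times\proj^{d_a}$, where $Z$ is a product of hypertree varieties, the weights on $e\setminus a$ being increased by one. The last equation is $\sum t_js_j=0$, where $s_0,\dots,s_{d_a}$ are general members of a base point free system on $Z$. Hence $X$ is smooth, and outside a subset of codimension at least two it is a $\proj^{d_a-1}$-bundle over the complement of the common zeros of the $s_j$. This proves the claim. Every smooth complete intersection of the given type is a deformation of a general one, so it has the same Picard group.

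The projection which forgets the factor $v$ has as fibers linear spaces of dimension at least $d_v-1\ge1$. So $X$ is covered by lines $C_v$ whose classes form the basis dual to the $H_v$. They span $\cone(X)$, and their rays are of fiber type and have lengths $d_v$.

Finally, for every vertex $v$ we have on $X$
$$H_v^{d_v-1}\prod_{w\ne v}H_w^{d_w}>0.$$
To see this, expand the class $\prod_e\sum_{w\in e}H_w$ of $X$ and choose in each edge the vertex closest to $v$. Then $v$ is chosen $\deg v$ times and every other $w$ is chosen $\deg w-1$ times, so this term contributes $1$. Suppose $X=X'\times X''$, and let $B$ be the set of $w$ such that $H_w$ comes from $X'$. Taking $v\in B$ gives $\dim X'=\sum_Bd_w-1$, while taking $v\notin B$ gives $\dim X'=\sum_Bd_w$, a contradiction.
\end{proof}

\begin{remark}\label{needed}
Property (F) cannot be dropped from theorem \ref{main}. The inequality fails for a cubic surface. The blow-up of $\proj^n$ along a linear subspace attains the bound, but is not a hypertree variety.
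\end{remark}

\section{The graph of the cone of curves}

The next lemma relies on the fact that a relative anticanonical divisor is never ample, which goes back to \cite{KMM}.

\begin{lemma}\label{split}
Let $B,B'\subset V$ be disjoint and nonempty. Then $K_B\cdot R_v=0$ for every $v\in B'$ if and only if $(\f_{B'},\f_B)$ identifies $F_{B\cup B'}$ with $F_B\times F_{B'}$.
\end{lemma}

\begin{proof}
The condition is clearly necessary. Assume that it holds, and put $F=F_{B\cup B'}$, $Y=\f_B(F)$ and $W=\f_{B'}(F)$. The divisor $D=-K_B|_F$ is the pull-back of an ample divisor on $W$.

Let $T\subset Y$ be a general complete intersection curve, with smooth preimage $\pi:F_T\to T$. Then $K_{F_T}+D=\pi^*K_T$, and $H^1(F_T,\pi^*K_T)\supset H^1(T,K_T)\ne0$. By the Kawamata--Viehweg theorem $D$ is not big on $F_T$.

The general fiber $F_{B'}$ of $F\to W$ is finite over $Y$. If it did not dominate $Y$, then $F_T\to W$ would be generically finite and $D$ would be big on $F_T$. So $F_{B'}\to Y$ is finite and surjective. Its ramification divisor has class $K_B|_{F_{B'}}\equiv0$, so it is \'etale over the smooth locus of $Y$. By lemma \ref{base} it has degree one. Hence $F\to W\times Y$ is finite and birational, and so it is an isomorphism.
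\end{proof}

\begin{definition}
Two distinct elements $v,w\in V$ are {\sf linked} if $K_v\cdot R_w>0$. By lemmas \ref{negative} and \ref{split} this relation is symmetric, so it makes $V$ a graph. Connectedness of subsets of $V$ refers to this graph.
\end{definition}

\begin{lemma}\label{graph}
\begin{itemize}
\item[(a)] For $a\notin B$, we have $K_B\cdot R_a>0$ if and only if $a$ is linked to some vertex of $B$.
\item[(b)] The variety $X$ is a product if and only if $V$ is not connected. In this case the connected components of $V$ correspond to factors of $X$ which are not products.
\item[(c)] If $B_1,\dots,B_m$ are the connected components of $J\subset V$, then $T_J=\bigoplus T_{B_j}$ outside a closed subset of codimension at least two.
\end{itemize}
\end{lemma}

\begin{proof}
By lemma \ref{split}, both ``$K_B\cdot R_a=0$'' and ``$K_a\cdot R_v=0$ for all $v\in B$'' mean that $F_{B\cup a}=F_B\times F_a$. This gives (a). By (a) and lemma \ref{split} again, $F_{B\cup B'}=F_B\times F_{B'}$ if and only if no vertex of $B$ is linked to a vertex of $B'$. This gives (b).

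For (c) it is enough to consider $J=B\cup B'$ with no links between $B$ and $B'$. The finite map $X\to X_B\times_{X_J}X_{B'}$ is an isomorphism over a dense open subset of $X_J$. Let $x$ be a general point of a divisor which does not dominate $X_J$. By lemma \ref{base}, $X_B$ and $X_{B'}$ are smooth over $X_J$ at the images of $x$, and $X_J$ is smooth at $\f_J(x)$. So near the image of $x$ the fiber product is smooth and dominates $X_J$. Our map is finite and birational there, hence an isomorphism. Thus $T_J=T_B\oplus T_{B'}$ at $x$.
\end{proof}

\section{The inequality}

For the induction in section six we need slightly more general weights than the lengths.

\begin{definition}
A positive integer $d_v$ is an {\sf admissible weight} for $R_v$ if $R_v$ contains a complete covering family of degree $d_v$, or if $f(v)\ge d_v$. In the first case we say that $v$ is {\sf covered}. We put $d(J)=\sum_{v\in J}d_v$.
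\end{definition}

The length is an admissible weight. Indeed $F_v$ is Fano, so it is covered by rational curves of degree at most $f(v)+1$. If $f(v)<\ell(R_v)$ these curves have degree $\ell(R_v)$, and they give a complete covering family.

\begin{proposition}\label{bound}
Fix admissible weights. For every nonempty connected $J\subset V$ we have
$$f(J)\ge d(J)-1.$$
If equality holds, then every vertex of $J$ is covered, and equality holds for every nonempty connected subset of $J$.
\end{proposition}

\begin{proof}
We use induction on $|J|$. If no vertex of $J$ is covered, then $f(J)\ge d(J)$ by (\ref{super}). So let $a\in J$ be covered, by a family $\Hc$. Put $J'=J\setminus a$, and let $B_1,\dots,B_m$ be the connected components of $J'$. Let $F=F_J$ and $Y=\f_{J'}(F)$.

\medskip
{\bf Step 1.}\quad $\dim Y\ge d_a-1+m$.

\smallskip
Let $\nu:\pu\to F$ be a general member of $\Hc$. Since $J$ is connected, $a$ is linked to every $B_j$. By lemmas \ref{graph} (a) and \ref{negative}, the bundle $\nu^*T_{B_j}$ has negative degree and no positive summand. So $h^0(\nu^*T_{B_j})\le f(B_j)-1$, and lemma \ref{graph} (c) gives
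$$h^0(\nu^*T_{J'})\le f(J')-m.$$

Let $y=\f_{J'}(\nu(0))$, and consider the deformations of $\nu$ in $F$ which send $0$ into the fiber over $y$. As $\nu$ is free, they form a space which is smooth at $\nu$, of dimension $d_a+f(J')$. Composition with $\f_{J'}$ maps this space to $\Hom(\pu,Y)$, and the kernel of the differential at $\nu$ is $H^0(\nu^*T_{J'})$. So the image has dimension at least $d_a+m$. By lemma \ref{bb} it has dimension at most $\dim Y+1$.

\medskip
{\bf Step 2.}\quad Conclusion.

\smallskip
By step 1 and the induction hypothesis,
$$f(J)=\dim Y+\sum_jf(B_j)\ge d_a-1+m+\sum_j(d(B_j)-1)=d(J)-1.$$
If equality holds, it holds for every $B_j$. By induction all the vertices of the $B_j$ are covered. Hence every vertex of $J$ can play the role of $a$. A proper connected subset of $J$ lies in a component of $J\setminus a$ for some $a$, so the last assertion also follows by induction.
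\end{proof}

We say that a nonempty connected set $J$ is {\sf tight} if $f(J)=d(J)-1$.

\section{The case of equality}

In this section $V$ is connected and tight for some admissible weights. By proposition \ref{bound} all its nonempty connected subsets are tight. For each $v$ we fix a complete covering family of degree $d_v$ in $R_v$, and we denote by $C_v$ the class of its members. Since $f(v)=d_v-1$, we have $d_v\ge2$. By theorem \ref{cmsb}, $F_v\simeq\proj^{d_v-1}$ and $C_v$ is the class of a line.

The numbers $K_v\cdot C_w$ play the role of Cartan integers, as in the study of varieties with two $\pu$-bundle structures \cite{MOS}. In our situation they are as small as possible.

\begin{lemma}\label{one}
If $v$ and $w$ are linked, then $K_v\cdot C_w=1$.
\end{lemma}

\begin{proof}
Put $p=d_v$, $q=d_w$, $k=K_v\cdot C_w$ and $k'=K_w\cdot C_v$. The variety $F=F_{\{v,w\}}$ has dimension $p+q-1$, so $Y=\f_v(F)$ has dimension $q$.

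Let $T\subset Y$ be a general complete intersection curve. We claim that its preimage $F_T\to T$ is a projective bundle. Any two points of a fiber are joined by a limit of lines. Such a limit is irreducible by completeness, so all the fibers are irreducible. By Tsen's theorem the generic fiber is a projective space over $\mathbb C(T)$. Thus there is a section, so the fibers are reduced, and $\Ol(1)$ extends to a line bundle $M$. Then $K_{F_T}+pM$ is a pull-back from $T$, so $M$ is relatively ample. The claim follows from theorem \ref{scroll} (a). In particular $K_{F_T/T}^{\,p}=0$.

Let $x,y$ be the restrictions to $F$ of rational divisor classes on $X$ with
$$x\cdot C_v=y\cdot C_w=1,\qquad x\cdot C_w=y\cdot C_v=0.$$
Numerically, $y$ is the pull-back of an ample class on $Y$, and $-K_v|_F\equiv px-ky$. We have just seen that $(px-ky)^py^{q-1}=0$. Since $y^{q+1}=0$, this reads
$$x^py^{q-1}=k\,x^{p-1}y^q.$$
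Exchanging $v$ and $w$ we get $x^{p-1}y^q=k'x^py^{q-1}$. As $x^{p-1}y^q>0$, we conclude that $kk'=1$. Both are positive integers, so $k=1$.
\end{proof}

\begin{proposition}\label{equality}
The variety $X$ is a hypertree variety with weights $d_v$. Its projection to the factor $v$ is the contraction $\f_{V\setminus v}$, and the $C_v$ form the basis dual to the $H_v$.
\end{proposition}

\begin{proof}
We use induction on $|V|$. The case $|V|=1$ is theorem \ref{cmsb}. If $|V|\ge2$, choose a vertex $a$ such that $V\setminus a$ is connected, and let $A$ be the set of vertices linked to $a$. Put
$$d=d_a,\qquad Z=X_a,\qquad Y=X_{V\setminus a}.$$
The sets $V$, $V\setminus a$ and $\{a\}$ are tight, so $\dim Y=d$ and $\dim Z=d(V\setminus a)$.

\medskip
{\bf Step 1.}\quad $Z$ is a smooth Fano variety with property (F).

\smallskip
Take $b\in A$. By lemma \ref{one} the line bundle $M=K_b$ has degree one on $C_a$. The fibers of $\f_a$ are finite over $Y$, so they have dimension at most $d$. By theorem \ref{scroll} (b), $Z$ is smooth and $X=\proj(\f_{a*}M)$.

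The rays of $Z$ are the images of the $R_v$ with $v\ne a$, and they contain covering families. By lemma \ref{one},
$$d'_v:=-K_Z\cdot\f_{a*}C_v=d_v+K_a\cdot C_v=\begin{cases}d_v+1&\text{if }v\in A,\\ d_v&\text{otherwise.}\end{cases}$$
In particular $-K_Z$ is ample.

\medskip
{\bf Step 2.}\quad The weights $d'_v$ are admissible on $Z$.

\smallskip
Let $\nu$ be a general member of the chosen family in $R_v$. The bundle $\nu^*T_a$ has no positive summand and has degree $0$ or $-1$. Hence $H^1(\nu^*T_a)=0$, and every small deformation of $\f_a\circ\nu$ lifts to $X$. So the family dominates a component of $\Hom(\pu,Z)$, which is a covering family of degree $d'_v$. Every limit of its members is the composition with $\f_a$ of a limit in $X$, so it is complete.

\medskip
{\bf Step 3.}\quad $Z$ is a product of hypertree varieties, and each of them contains exactly one vertex of $A$.

\smallskip
Write $Z=Z_1\times\dots\times Z_m$ as in lemma \ref{graph} (b), and let $V_j\subset V\setminus a$ index the rays of $Z_j$. For $B=V\setminus V_j$ we have $X_B=Z_j$ and
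$$K_B=K_a+\f_a^*K_{Z/Z_j}.$$
The second summand vanishes on the $R_v$ with $v\in V_j$. If $V_j$ did not meet $A$, the first would vanish on them as well, and $V$ would not be connected. So every $V_j$ meets $A$, and $m\le|A|$.

On the other hand, proposition \ref{bound} applied to the $Z_j$ gives
$$\dim Z+|A|=\sum_{v\ne a}d'_v\le\sum_j(\dim Z_j+1)=\dim Z+m.$$
Hence $m=|A|$ and every $V_j$ is tight on $Z_j$. The induction hypothesis applies to each $Z_j$. In particular we get line bundles $H_v$ on $Z$, for $v\ne a$, dual to the classes $\f_{a*}C_v$.

\medskip
{\bf Step 4.}\quad $Y\simeq\proj^d$.

\smallskip
The line bundle $H_a=M-\sum_{v\ne a}(M\cdot C_v)H_v$ on $X$ has degree one on $C_a$ and zero on the other $C_v$. So it descends to an ample generator of $\pic(Y)$, and
$$-K_Y=(d+K_{V\setminus a}\cdot C_a)\,H_a.$$
By lemma \ref{graph} (a) the coefficient is larger than $d=\dim Y$. Since $Y$ is locally factorial with rational singularities, theorem \ref{KO} gives $(Y,H_a)\simeq(\proj^d,\Ol(1))$.

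\medskip
{\bf Final step.}

\smallskip
The image of the finite map $X\to Z\times\proj^d$ is a divisor $X'$. Outside a subset of $Z$ of codimension at least two, $\f_a$ is a $\proj^{d-1}$-bundle whose fibers are mapped isomorphically onto hyperplanes. There our map is an embedding. The rest of $X$ has codimension at least two, as we saw in the proof of lemma \ref{base}. So $X'$ is a hypersurface in a smooth variety and is regular in codimension one. Hence it is normal, and $X\simeq X'$.

The class of $X'$ is $H_a+\Delta$ with $\Delta\in\pic(Z)$. By adjunction $K_a=\Delta-dH_a$, so lemma \ref{one} gives $\Delta=\sum_{v\in A}H_v$. By induction the sections of $H_v$ on $Z_j$ are the linear forms on the factor $v$. Each $Z_j$ contains one vertex of $A$, so by the K\"unneth formula the equation of $X'$ is a multilinear form in the factors indexed by $A\cup a$.

Adding the vertex $a$ and the edge $A\cup a$ to the hypertrees of the $Z_j$ gives a hypertree on $V$. The factor $a$ has dimension $d_a$, and $\deg a=1$. For $v\in A$ the degree goes up by one and the weight goes down by one, from $d'_v$ to $d_v$. So every factor has dimension $d_v-1+\deg v$, as required.
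\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
The rays of a product are those of its factors, with the same lengths and types. So we may assume that $X$ is not a product. Then $V$ is connected by lemma \ref{graph} (b). Take the lengths as weights. Proposition \ref{bound} gives the inequality, and propositions \ref{equality} and \ref{examples} give the remaining assertions.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor}]
Every length is at least $i$, and the pseudoindex of a hypertree variety is its smallest weight. This gives (a).

For (b), consider a factor of $X$ which is not a product, of dimension $n'$ and Picard number $\rho'$. If $\rho'=1$ then $i\le n'$, because the factor is not $\proj^{i-1}$. If $\rho'\ge2$ then
$$\rho'(i-\tfrac12)\le n'+1-\tfrac{\rho'}2\le n'.$$
So $\rho'(i-\frac12)\le n'$ in both cases. Equality holds exactly when the factor is a hypertree variety with two vertices of weight $i$. This is a smooth divisor of bidegree $(1,1)$ in $\proj^i\times\proj^i$, that is, $\proj(T_{\proj^i})$. Summing over the factors completes the proof.
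\end{proof}

\end{document}
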